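\documentclass[11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true, linkcolor=blue!60!black, citecolor=blue!60!black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\supp}{\operatorname{supt}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Irreducible fast bump groups: a short proof]
      {A short proof that irreducible fast sets of bumps generate
       Thompson's groups $F_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
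A \emph{positive bump} is a homeomorphism of an interval that pushes the
points of one open subinterval to the right and fixes all other points.
Golan proved, by means of diagram groups, that an irreducible
geometrically fast set of $n\geq2$ positive bumps always generates a
copy of the $n$-ary Thompson group $F_n$, settling a problem of Brin and
Zaremsky.  We give a short, direct proof.  A single move on generating
sets, applied $n-1$ times, turns the bumps into the standard generators
of $F_n$.  The only result we quote is the classical infinite
presentation of $F_n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An increasing homeomorphism $b$ of an interval $I\subseteq\R$ is a
\emph{positive bump} if the set of points it moves is one open interval
$\supp(b)=(a_b,c_b)$, and $b(s)>s$ for all $s$ in this interval.  A
choice of \emph{marker} $m_b\in\supp(b)$ gives $b$ two \emph{feet},
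\[
L_b=(a_b,m_b)
\qquad\text{and}\qquad
R_b=[b(m_b),c_b).
\]
Bleak, Brin, Kassabov, Moore and Zaremsky \cite{BBKMZ} call a finite set
of positive bumps \emph{geometrically fast}, or \emph{fast}, if for some
choice of markers no two feet meet.  Two bumps \emph{cross} if their
supports intersect and neither support contains the other.  A fast set
is \emph{irreducible} if its \emph{crossing graph}, whose vertices are
the bumps and whose edges are the crossing pairs, is connected.

The model case is a fast chain of $n$ bumps, in which each support meets
only the previous one and the next one.  Such a chain generates the
$n$-ary Thompson group $F_n$ \cite{BBKMZ}; Kim, Koberda and Lodha
\cite{KKL} independently obtained $F_n$ from high powers of the
generators of any chain.  The Oberwolfach report \cite{BBN} asks whether
all irreducible fast sets of $n$ bumps generate this same group, a
problem attributed there to Brin and Zaremsky.  Brin, Bleak and Moore
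had confirmed this for $n=3$, and had reduced the case $n=4$ to a single
group, pseudo-$F_4$ (see \cite{BBN}).  Belk and Stott \cite{BS}
represented fast bump groups as diagram groups and used this to identify
pseudo-$F_4$ with $F_4$.  Golan then solved the problem in general.

\begin{mainthm}[Golan \cite{Golan}]
Let $n\geq2$, and let $B$ be an irreducible geometrically fast set of
$n$ positive bumps.  Then $\langle B\rangle\cong F_n$.
\end{mainthm}

Golan's proof first brings $B$ to a ``peelable'' form by conjugations.
It then passes to a directed $2$-complex through the theorems of
\cite{BBKMZ,BS}, transforms this complex by the moves of Guba and Sapir
\cite{GS06}, and compares the outcome with the core of $F_n$.  The
purpose of this paper is to give a proof that needs none of these
stages.  We work throughout with the given homeomorphisms, and we quote
only the standard presentation of $F_n$.

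The idea is to allow generators with one foot.  Let $t\in B$ be the bump
whose support reaches furthest to the right.  A \emph{ramp} is a
homeomorphism that equals the identity to the left of an interval, its
foot, and equals $t$ to the right of it.  Thus $t$ is a ramp with foot
$L_t$.  If the foot of a ramp $x$ lies between the feet of another
generator $b$ which is a bump, then
\[
bx\qquad\text{and}\qquad bxb^{-1}
\]
are both ramps, and they generate the same group as $b$ and $x$.  For a
suitable choice of $b$ and $x$, conjugating some of the other bumps by
$b$ keeps all feet disjoint.  Irreducibility allows us to repeat this
exchange until only ramps are left, and these satisfy the defining
relations of $F_n$.

Two ingredients come from earlier work.  Moving a block of feet by
conjugating its owners is the mechanism of Golan's swap move
\cite[\S3]{Golan}; conjugations preserving fastness had already been
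used by Brin, Bleak and Moore \cite{BBN}.  Ramps are modelled on the
standard generators of $F_n$ \cite{Brown}, and Kim, Koberda and Lodha
\cite[Lemma~3.1]{KKL} treat chains by forming products of this shape and
checking the relations, much as we do in Section~\ref{sec:ramps}.  Our
contribution is to mix ramps and bumps in one generating set and to
exchange the bumps one at a time.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes conventions and states the presentation
of $F_n$.  Section~\ref{sec:exchange} proves the Exchange Lemma.
Section~\ref{sec:ramps} identifies the group generated by a system of
ramps.  Section~\ref{sec:mainproof} deduces the Main Theorem and works
out an example.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bumps and their feet}\label{subsec:fast}

All homeomorphisms are increasing, and $fg$ means $f\circ g$.  After
identifying the interior of $I$ with $(0,1)$, we may assume that
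$I=[0,1]$.  From now on we drop the left endpoint of each right foot, so
that $R_b=(b(m_b),c_b)$.  All feet are then non-empty open intervals,
and the feet of a fast set remain disjoint.  For such intervals we write
$(p,q)<(p',q')$ if $q\leq p'$.  This linearly orders any disjoint
family.

If $d$ is a marked positive bump and $h$ is a homeomorphism, then
$hdh^{-1}$ is a positive bump.  We give it the marker $h(m_d)$, so that
its feet are $h(L_d)$ and $h(R_d)$.

If two bumps $d,e$ of a fast set cross then, up to interchanging them,
$a_d<a_e<c_d<c_e$.  Since their feet are disjoint, this forces
$L_d<L_e<R_d<R_e$.  In particular, each of the two has a foot between
the feet of the other.

\subsection{Thompson's groups \texorpdfstring{$F_n$}{Fn}}

The group $F_n$ consists of the increasing piecewise-linear
homeomorphisms of $[0,1]$ whose slopes are powers of $n$ and whose
finitely many breakpoints lie in $\Z[1/n]$.

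\begin{theorem}[{\cite[\S4]{Brown}; see also \cite[\S2.1]{KKL}}]
\label{thm:presentation}
For $n\geq2$, the group $F_n$ has the presentation
\[
\bigl\langle\, g_0,g_1,g_2,\ldots \bigm|
g_i\,g_j\,g_i^{-1}=g_{j+n-1}\ \text{ for } 0\leq i<j\,\bigr\rangle .
\]
\end{theorem}

The relations are often written $g_i^{-1}g_jg_i=g_{j+n-1}$.  Inverting
all the generators passes from one form to the other.

\section{Exchanging bumps for ramps}\label{sec:exchange}

In this section and the next, $t$ is a marked positive bump, and
\[
m=m_t,\qquad r=t(m).
\]

\subsection{Systems of bumps and ramps}

\begin{definition}[Ramps]\label{def:ramp}
A \emph{ramp} is a homeomorphism $x$ of $[0,1]$ together with a
non-empty interval $J_x=(p,q)$, its \emph{foot}, such that $q\geq m$ and
\[
x=\mathrm{id}\ \text{ on }[0,p],\qquad x=t\ \text{ on }[q,1].
\]
\end{definition}

\begin{definition}[Anchored systems]\label{def:system}
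A \emph{system} is a finite family, each member of which is designated
either as a marked positive bump (with two feet) or as a ramp (with one
foot), such that all the feet are pairwise disjoint and contained in
$(0,r)$.  The \emph{word} of the system lists its feet from left to
right.

A \emph{closed block} is a non-empty set of consecutive feet that
contains no foot of a ramp, and contains both feet of a bump whenever it
contains one.  A system is \emph{anchored} if it has no closed block.
\end{definition}

\begin{lemma}\label{lem:start}
Let $B$ be an irreducible fast set, and let $t\in B$ be the owner of the
rightmost foot.  Regard $t$ as a ramp with foot $L_t$, and the other
members of $B$ as bumps.  Then $B$ is an anchored system.
\end{lemma}

\begin{proof}
The rightmost foot is $R_t=(r,c_t)$, so all other feet lie in $(0,r)$
and we have a system.  Suppose it has a closed block, and let
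$B_0\subseteq B\setminus\{t\}$ be the set of owners of the feet in the
block.  If $e\in B$ crosses some $d\in B_0$, then a foot of $e$ lies
between the feet of $d$, hence in the block, and so $e\in B_0$.  Thus
$B_0$ is a non-empty union of components of the crossing graph that
omits $t$.  This contradicts irreducibility.
\end{proof}

\subsection{The exchange move}

\begin{lemma}[Exchange Lemma]\label{lem:exchange}
Let $S$ be an anchored system with at least one bump.  Then there is an
anchored system $S'$, with one bump fewer and one ramp more, such that
$\langle S'\rangle=\langle S\rangle$.
\end{lemma}

\begin{proof}
\emph{Choice of a bump and a ramp.}
There are a bump $b$ and a ramp $x$ in $S$ with $L_b<J_x<R_b$, since
otherwise any maximal run of consecutive feet of bumps would be a closed
block.  Choose such a pair $(b,x)$ with as few feet as possible between
$L_b$ and $J_x$, and write the word of $S$ as
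\[
U\;L_b\;X\;J_x\;Y\;R_b\;V,
\]
where $U,X,Y,V$ may be empty.  We claim that
\begin{equation}\label{eq:X}
\text{every foot in $X$ belongs to a bump whose other foot is in $U$ or
in $X$.}
\end{equation}
Indeed, if $X$ contained the foot of a ramp $x'$, then $(b,x')$ would
contradict minimality.  If a bump $d$ had one foot in $X$ and the other
to the right of $J_x$, then $(d,x)$ would contradict minimality.

\emph{Two new ramps.}
Write $J_x=(p,q)$, so that
\[
a_b<m_b\leq p<q\leq b(m_b)<c_b\leq r,
\]
and put
\[
y=bx,\qquad z=bxb^{-1}=yb^{-1}.
\]
Both $x$ and $b$ are the identity on $[0,a_b]$, and hence so is $y$.  On
$[q,1]$ we have $x=t$.  As $q\geq m$, the map $t$ sends $[q,1]$ into
$[r,1]$, where $b$ is the identity.  Hence $y=t$ on $[q,1]$, and $y$ is
a ramp with foot
\[
J_y=(a_b,q).
\]
The conjugate $z$ of $x$ is the identity on $b([0,p])=[0,b(p)]$.  On
$[c_b,1]$ the map $b^{-1}$ is the identity, so $z=y=t$ there.  As
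$c_b>q\geq m$, it follows that $z$ is a ramp with foot
\[
J_z=(b(p),c_b).
\]

\emph{The new system.}
Form $S'$ from $S$ by replacing $b,x$ with $y,z$, and replacing each
bump $d$ that has a foot in $X$ with $bdb^{-1}$.  Since $b=z^{-1}y$ and
$x=b^{-1}y$, we have $\langle S'\rangle=\langle S\rangle$.

The map $b$ fixes the feet in $U$.  So, by \eqref{eq:X}, the only effect
of the conjugations on the feet is to replace those in $X$ by their
images under $b$.  The feet of $S'$ are therefore located as follows
(see Figure~\ref{fig:exchange}):
\[
\begin{array}{c|c|c|c|c|c}
U & J_y & Y & b(X) & J_z & V\\ \hline
(0,a_b) & (a_b,q) & (q,b(m_b)) & (b(m_b),b(p)) & (b(p),c_b) & (c_b,r)
\end{array}
\]
The intervals in the second row are disjoint and are listed from left to
right.  Thus $S'$ is a system, and its word is
$U\,J_y\,Y\,b(X)\,J_z\,V$.

\emph{The new system is anchored.}
Suppose $C$ is a closed block of $S'$.  It avoids $J_y$ and $J_z$, so it
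lies in $U$, in $V$, or in $Y\,b(X)$.  In the first two cases $C$ is a
closed block of $S$.  In the third case, \eqref{eq:X} shows that no bump
has one foot in $Y$ and the other in $b(X)$.  Hence each of $C\cap Y$
and $b^{-1}\bigl(C\cap b(X)\bigr)$ is either empty or a closed block of
$S$, and they are not both empty.  In every case we contradict the
assumption that $S$ is anchored.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={font=\small},
    foot/.style={line width=2.4pt}]
  \begin{scope}
    \node[left] at (-0.4,0) {$S$};
    \draw[->] (-0.3,0) -- (11.5,0);
    \draw[foot,gray] (0,0) -- (1,0) node[midway,below,black] {$U$};
    \draw[foot] (1.3,0) -- (2.5,0) node[midway,below] {$L_b$};
    \draw[foot,blue!65!black] (2.8,0) -- (3.8,0) node[midway,below] {$X$};
    \draw[foot,red!70!black] (4.1,0) -- (5.1,0) node[midway,below] {$J_x$};
    \draw[foot,gray] (5.4,0) -- (6.4,0) node[midway,below,black] {$Y$};
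    \draw[foot] (6.7,0) -- (9.7,0) node[midway,below] {$R_b$};
    \draw[foot,gray] (10,0) -- (11,0) node[midway,below,black] {$V$};
    \draw[thick] (1.3,0) .. controls (3,1.3) and (8,1.3) .. (9.7,0);
    \node at (5.5,1.25) {$b$};
  \end{scope}
  \begin{scope}[yshift=-1.4cm]
    \node[left] at (-0.4,0) {$S'$};
    \draw[->] (-0.3,0) -- (11.5,0);
    \draw[foot,gray] (0,0) -- (1,0) node[midway,below,black] {$U$};
    \draw[foot,red!70!black] (1.3,0) -- (5.1,0) node[midway,below] {$J_y$};
    \draw[foot,gray] (5.4,0) -- (6.4,0) node[midway,below,black] {$Y$};
    \draw[foot,blue!65!black] (6.9,0) -- (7.7,0) node[midway,below] {$b(X)$};
    \draw[foot,red!70!black] (8.1,0) -- (9.7,0) node[midway,below] {$J_z$};
    \draw[foot,gray] (10,0) -- (11,0) node[midway,below,black] {$V$};
  \end{scope}
\end{tikzpicture}
\caption{The exchange move.  The foot of $y=bx$ covers the old position
of $X$.  The old right foot of $b$ receives both $b(X)$ and the foot of
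$z=bxb^{-1}$.}
\label{fig:exchange}
\end{figure}

\section{The group generated by a system of ramps}\label{sec:ramps}

\begin{proposition}\label{prop:ramps}
Let $n\geq2$, and let $x_0,\dots,x_{n-1}$ be a system of ramps with feet
$J_0<\dots<J_{n-1}$.  Then $g_i\mapsto x_i$ $(0\leq i<n)$ extends to an
isomorphism $F_n\to\langle x_0,\dots,x_{n-1}\rangle$.
\end{proposition}

\begin{proof}
\emph{An infinite sequence of ramps.}
For $j\geq1$ define recursively
\[
x_{j+n-1}=t\,x_j\,t^{-1},\qquad J_{j+n-1}=t(J_j).
\]
Then every $x_j$ is a ramp with foot $J_j$; write $J_j=(p_j,q_j)$.  We
have $q_j\in[m,r]\subseteq\supp(t)$ for $j<n$, and hence
$q_j\in\supp(t)$ for all $j$.  Since $m\leq q_0\leq p_1$,
\[
q_{n-1}\leq r=t(m)\leq t(p_1)=p_n .
\]
So $J_0<J_1<\dots<J_n$.  Applying $t$ repeatedly to $J_1<\dots<J_n$
gives $J_i<J_j$ for all $i<j$.

\emph{The relations.}
Let $i<j$.  The map $t^{-1}x_i$ is the identity on $[q_i,1]$, and $x_j$
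is the identity on $[0,q_i]$.  They therefore commute, which gives
\[
x_i\,x_j\,x_i^{-1}=t\,x_j\,t^{-1}=x_{j+n-1}.
\]
By Theorem~\ref{thm:presentation}, there is a homomorphism $\varphi$ on
$F_n$ with $\varphi(g_j)=x_j$ for all $j$.  The relations with $i=0$
show that its image is $\langle x_0,\dots,x_{n-1}\rangle$.

\emph{Injectivity.}
This is the usual normal form argument.  Let $w$ be a word in the
letters $g_j^{\pm1}$ with $\varphi(w)=1$.  We show that $w=1$ in $F_n$
by induction on its length, the empty word being trivial.  Let $i$ be
the least index occurring in $w$.  For $j>i$ we have
\[
g_i\,g_j^{\pm1}=g_{j+n-1}^{\pm1}\,g_i,\qquad
g_j^{\pm1}\,g_i^{-1}=g_i^{-1}\,g_{j+n-1}^{\pm1}.
\]
Use these to move each $g_i$ to the right and each $g_i^{-1}$ to the
left, cancelling them when they meet.  We obtain $w=g_i^{-k}\,v\,g_i^{l}$
in $F_n$, where the word $v$ is shorter than $w$ and involves only
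indices greater than $i$.  Hence $x_i^{k-l}=\varphi(v)$ fixes $q_i$.
But $x_i(q_i)=t(q_i)>q_i$, so no non-zero power of $x_i$ fixes $q_i$.
Thus $k=l$ and $\varphi(v)=1$.  By induction $v=1$, and so $w=1$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:mainproof}

\begin{proof}[Proof of the Main Theorem]
By Lemma~\ref{lem:start}, $B$ is an anchored system with one ramp and
$n-1$ bumps.  Applying Lemma~\ref{lem:exchange} $n-1$ times gives a
system of $n$ ramps that generates $\langle B\rangle$.  By
Proposition~\ref{prop:ramps}, this group is isomorphic to $F_n$.
\end{proof}

\begin{example}
Let $B=\{b_1,b_2,b_3,b_4\}$ be a fast set whose feet occur in the order
$L_1L_2L_3R_1L_4R_3R_2R_4$, so that the crossing graph is a $4$-cycle
and $t=b_4$.  The first exchange uses the pair $(b_3,b_4)$ and replaces
$b_1$ with $d=b_3b_1b_3^{-1}$.  The other two use the pairs
$(b_2,\,b_3b_4)$ and $(d,\,b_2b_3b_4)$.  The resulting isomorphism
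$F_4\to\langle B\rangle$ is
\[
g_0\mapsto d\,b_2b_3b_4,\qquad
g_1\mapsto d\,b_2b_3b_4\,d^{-1},\qquad
g_2\mapsto b_3b_4b_3^{-1},\qquad
g_3\mapsto b_2b_3b_4b_2^{-1}.
\]
\end{example}

\begin{remark}[Nielsen equivalence]
Each exchange is a product of Nielsen transformations, and it is
determined by the order of the feet and the chosen pair $(b,x)$.  The
proof therefore shows that $B$ is Nielsen equivalent to a standard
generating $n$-tuple of $F_n$, by transformations that can be read off
from the order of the feet of $B$.
\end{remark}

\end{document}
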